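\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\sm}{\mathrm{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Measure Homology via Bernstein Polynomials]
      {Measure Homology and Singular Homology\\ via Bernstein Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"oh proved, using bounded cohomology, that Thurston's measure homology of a
CW-complex is isometrically isomorphic to real singular homology, and likewise
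for the smooth measure homology of a manifold. We give a short elementary proof
of both statements. Replacing each singular simplex by a Bernstein polynomial
with rounded coefficients turns a measure cycle into a homologous finite cycle
of no larger norm. The algebraic isomorphism of Zastrow and Hansen is not
assumed; it comes out of the same argument. As an application, we obtain the
isometry for all CW-pairs, as conjectured by Frigerio and Pagliantini.
\end{abstract}
\maketitle

\section{Introduction}

The simplicial volume of an oriented closed manifold is the infimum of the
$\ell^1$-norms of its real fundamental cycles~\cite{gromov}. Efficient cycles
are often most easily found by averaging, but an average of singular chains is
in general no longer a finite sum. Thurston therefore admitted compactly
supported measures on the space of simplices as
chains~\cite[Chapter~6]{thurston}. Zastrow~\cite{zastrow} and
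Hansen~\cite{hansen} showed that this does not change the homology of
CW-complexes, and L\"oh~\cite{loeh} showed that it does not change the seminorm
either. We give a new proof of these results.

\begin{theorem}\label{mainthm}
For every CW-complex~$X$, the inclusion $i_X\colon C_*(X)\to\mC_*(X)$ of real
singular chains into measure chains induces a natural isometric isomorphism
\[ H_*(X)\cong\mH_*(X). \]
\end{theorem}

\begin{theorem}\label{smooththm}
For every smooth manifold~$M$, the inclusions
$j_M\colon C^\sm_*(M)\to C_*(M)$ and
$i^\sm_M\colon C^\sm_*(M)\to\mC^\sm_*(M)$ of smooth singular chains into
singular chains and into smooth measure chains induce isometric isomorphisms
in homology. Hence
\[ H_*(i^\sm_M)\circ H_*(j_M)^{-1}\colon H_*(M)\longrightarrow\mH^\sm_*(M) \]
is a natural isometric isomorphism.
\end{theorem}

Here singular chains carry the $\ell^1$-norm
$\norm{\sum a_\sigma\sigma}=\sum|a_\sigma|$, and measure chains carry the total
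variation. In each theory, the seminorm of a class is the infimum of the norms
of the cycles representing it.

The proof rests on one formula. For a singular simplex
$\sigma\colon\Delta^k\to\R^N$ put
\[
  (R_m\sigma)(t)=\sum_{a_0+\dots+a_k=m}
  \frac{m!}{a_0!\cdots a_k!}\,t_0^{a_0}\cdots t_k^{a_k}\cdot
  \frac{\lfloor m\,\sigma(a/m)\rfloor}{m}.
\]
The map $R_m$ commutes with taking faces. On a compact set of simplices it
takes only finitely many values, and for large~$m$ it is uniformly close to the
identity. Thus $R_m$ pushes a measure cycle in an open set $U\subset\R^N$
forward to a finite smooth cycle of no larger norm, and the straight-line
homotopy between the two stays in~$U$. This suffices, because finite
CW-complexes and smooth manifolds are retracts of such open sets.

L\"oh's proof starts from the theorem of Zastrow and Hansen. It compares the
seminorms by duality, using the work of Ivanov and Monod on bounded cohomology
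and a Borel section for lifting simplices to the universal covering. Kuessner,
Przewocki and Zastrow~\cite{kpz} simplified the part concerning the section.
None of these ingredients is needed here.

The idea of discretising measure cycles directly is not new. A preprint of
Bowen~\cite{bowen} proposes to move all vertices to a base point and to
concentrate the mass of each homotopy class relative to the vertices on one
simplex. (These classes are too coarse in general: on~$S^2$ there is only one
class of $2$-simplices, and no non-zero multiple of a single $2$-simplex is a
cycle.) Frigerio and Pagliantini~\cite[Section~2]{fp}, following L\"oh and
Sauer~\cite{ls}, move the vertices to a net and straighten; together with the
theorem of Zastrow and Hansen, this gives the isometry for complete locally
convex metric spaces. Closest to our argument is the piecewise straightening of
Strza{\l}kowski~\cite{strz}. On Riemannian manifolds with an upper curvature
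bound, he subdivides Lipschitz simplices, moves the new vertices to a net,
straightens the pieces and reassembles them, and so proves the proportionality
principle without bounded cohomology. Our contribution is to replace these
geometric constructions by~$R_m$, which applies to continuous simplices,
produces smooth ones, and needs neither subdivision nor induction over faces.
The approximation estimate is Bernstein's~\cite{bernstein}, the prism operator
is the usual one, and the reduction to finite subcomplexes is as
in~\cite{hansen,loeh}.

Section~\ref{mhsec} recalls the definitions, and Section~\ref{polysec}
establishes the properties of~$R_m$. Theorem~\ref{mainthm} is proved in
Section~\ref{proofsec} and Theorem~\ref{smooththm} in Section~\ref{smoothsec}.
Section~\ref{appsec} contains the application to pairs.

\section{Measure homology}\label{mhsec}

In this section we fix the notation. All spaces are Hausdorff, manifolds are
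second countable, and coefficients are real.

\subsection{Measure chains}

Let $\Delta^k\subset\R^{k+1}$ be the standard simplex, with vertices
$e_0,\dots,e_k$. For a space~$X$, let $S_k(X)$ be the set of singular
$k$-simplices with the compact-open topology. For a smooth manifold~$M$, let
$S^\sm_k(M)$ be the set of simplices that extend smoothly to a neighbourhood
of~$\Delta^k$. It carries the $C^1$-topology, which is pulled back along
$\sigma\mapsto T\sigma$ from the compact-open topology on maps
$T\Delta^k\to TM$. In particular, $S_k(\R^N)$ and $S^\sm_k(\R^N)$ are normed
vector spaces, with norms $\norm\sigma_\infty$ and
$\norm\sigma_\infty+\norm{d\sigma}_\infty$ respectively. The face
maps~$\partial_l$ are continuous in both settings.

\begin{definition}
A finite signed Borel measure~$\mu$ is \emph{carried} by a set~$K$ if it
vanishes on all Borel sets disjoint from~$K$. (One also calls $K$ a
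determination set.) Its \emph{total variation} is
$\norm\mu=\sup_B\mu(B)-\inf_B\mu(B)$.

A \emph{measure $k$-chain} in~$X$ is a finite signed Borel measure on~$S_k(X)$
that is carried by a compact set. Measure chains form a complex~$\mC_*(X)$ with
boundary $\partial=\sum_l(-1)^l(\partial_l)_*$, whose homology is
\emph{measure homology}~$\mH_*(X)$. Using $S^\sm_k(M)$ instead, one obtains
\emph{smooth measure chains}~$\mC^\sm_*(M)$ and \emph{smooth measure
homology}~$\mH^\sm_*(M)$.
\end{definition}

We identify a simplex with its Dirac measure. The singular complexes $C_*(X)$
and $C^\sm_*(M)$ then consist of the measures carried by finite sets, which we
call \emph{finite chains}. On these the total variation is the $\ell^1$-norm.

\subsection{Push-forwards and subspaces}

We use the following immediate facts without further comment.

\begin{itemize}
\item For a Borel map~$f$, the push-forward $f_*\mu=\mu(f^{-1}(\,\cdot\,))$ is
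linear in~$\mu$, functorial in~$f$, and satisfies $\norm{f_*\mu}\le\norm\mu$.
If $K$ carries~$\mu$, then every set containing~$f(K)$ carries~$f_*\mu$. In
particular, continuous maps of spaces (smooth maps, in the smooth setting)
induce chain maps that do not increase norms.
\item For $A\subset X$, the space $S_k(A)$ is a topological subspace
of~$S_k(X)$. So $\mC_k(A)$ is, isometrically, the space of those measure chains
in~$X$ that are carried by a compact subset of~$S_k(A)$. The same holds for
smooth measure chains and open subsets of manifolds.
\item The simplices in a compact set~$K$ all lie in one compact subset of the
target, namely the image of the evaluation map on $K\times\Delta^k$.
\end{itemize}

\section{A polynomial point of view}\label{polysec}

We treat the continuous and the smooth setting together. Throughout this
section, $S_k$ stands either for $S_k(\R^N)$ or for~$S^\sm_k(\R^N)$, and
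$|\cdot|$ is the Euclidean norm.

\subsection{Rounding simplices}

\begin{definition}
Let $m\ge1$, and let $q_m\colon\R^N\to\frac1m\Z^N$ round each coordinate down.
For $a\in\Z_{\ge0}^{k+1}$ with $a_0+\dots+a_k=m$ put
$b_a(t)=\frac{m!}{a_0!\cdots a_k!}\,t_0^{a_0}\cdots t_k^{a_k}$. Summing over
all such~$a$, we define $R_m\colon S_k\to S_k$ by
\[ (R_m\sigma)(t)=\sum_a b_a(t)\,q_m\bigl(\sigma(a/m)\bigr). \]
\end{definition}

The simplex $R_m\sigma$ is polynomial, hence smooth.

\begin{lemma}\label{roundlem}
Let $K\subset S_k$ be compact.
\begin{enumerate}
\item We have $\partial_lR_m=R_m\partial_l$ for all~$l$.
\item The map $R_m$ has countable image and Borel fibres, and $R_m(K)$ is
finite.
\item We have $\sup_{\sigma\in K}\norm{R_m\sigma-\sigma}_\infty\to0$ as
$m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the face $t_l=0$ the terms with $a_l>0$ vanish. The remaining terms form
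the sum defining $R_m(\partial_l\sigma)$.

(2) The simplex $R_m\sigma$ is determined by the finite tuple of lattice points
$(q_m(\sigma(a/m)))_a$. This tuple is a Borel function of~$\sigma$ with values
in a countable set. Since $\norm\sigma_\infty$ is bounded on~$K$, only finitely
many tuples occur for~$\sigma\in K$.

(3) For $t\in\Delta^k$, the numbers $b_a(t)\ge0$ are the probabilities of a
multinomial distribution, in which $a_i$ has mean~$mt_i$ and variance
$mt_i(1-t_i)$. Hence
\[
  \sum_a b_a(t)=1,\qquad
  \sum_a b_a(t)\,|a/m-t|^2=\frac1m\sum_i t_i(1-t_i)\le\frac1m .
\]
Let $\varepsilon>0$. The triples $(\sigma,x,t)\in K\times\Delta^k\times\Delta^k$
with $|\sigma(x)-\sigma(t)|\ge\varepsilon$ form a compact set on which
$x\ne t$. On this set $|\sigma(x)-\sigma(t)|/|x-t|^2$ is bounded by
some~$C\ge0$. Thus
\[ |\sigma(x)-\sigma(t)|\le\varepsilon+C\,|x-t|^2 \]
for all $\sigma\in K$ and all $x,t\in\Delta^k$. Put $x=a/m$ and average with the
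weights~$b_a(t)$. As $q_m$ moves points by at most~$\sqrt N/m$, we get
$\norm{R_m\sigma-\sigma}_\infty\le\varepsilon+(C+\sqrt N)/m$ for
all~$\sigma\in K$.
\end{proof}

Uniform approximation is all we shall need, even in the smooth setting.

\subsection{The straight-line homotopy}

For $0\le i\le k$, let $\pi_i\colon\Delta^{k+1}\to\Delta^k\times[0,1]$ be the
affine simplex with vertices $(e_0,0),\dots,(e_i,0),(e_i,1),\dots,(e_k,1)$. For
$\sigma,\tau\in S_k$, let $\Phi_i(\sigma,\tau)$ be $\pi_i$ followed by
\[ (t,s)\longmapsto(1-s)\,\sigma(t)+s\,\tau(t). \]
The map $\Phi_i\colon S_k\times S_k\to S_{k+1}$ is linear and bounded (in the
smooth setting by the product and chain rules), hence continuous. Put
\[ h_i(\sigma)=\Phi_i(\sigma,R_m\sigma). \]
Both $R_m$ and~$h_i$ are Borel maps, because they are continuous on each of the
countably many Borel fibres of~$R_m$. So for every finite signed Borel
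measure~$\mu$ on~$S_k$ we can define
\[ R_m\mu=(R_m)_*\mu,\qquad P_m\mu=\sum_{i=0}^k(-1)^i(h_i)_*\mu . \]

\begin{lemma}\label{prismlem}
For every such~$\mu$ we have $\norm{R_m\mu}\le\norm\mu$ and
\begin{equation}\label{homotopy}
  R_m\mu-\mu=\partial P_m\mu+P_m\partial\mu .
\end{equation}
\end{lemma}

\begin{proof}
The inequality holds for every push-forward. Deleting a vertex of~$\pi_i$ and
using Lemma~\ref{roundlem}(1) gives the usual prism identities
(cf.~\cite[proof of Theorem~2.10]{hatcher}):
\begin{gather*}
  \partial_0h_0=R_m,\qquad \partial_{k+1}h_k=\id,\qquad
  \partial_ih_i=\partial_ih_{i-1}\quad(1\le i\le k),\\
  \partial_lh_i=h_{i-1}\partial_l\quad(l<i),\qquad
  \partial_lh_i=h_i\partial_{l-1}\quad(l>i+1).
\end{gather*}
These are equalities of Borel maps, so they hold for the push-forwards as well.
In $\partial P_m\mu=\sum_{i,l}(-1)^{i+l}(\partial_lh_i)_*\mu$, the terms with
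$l\in\{i,i+1\}$ telescope to $R_m\mu-\mu$ by the first line. The other terms
add up to $-P_m\partial\mu$ by the second line.
\end{proof}

It remains to see that these measures are chains in the right space.

\begin{lemma}\label{carrylem}
Let $U\subset\R^N$ be open and let $\mu$ be a (smooth) measure $k$-chain
in~$U$. For all sufficiently large~$m$, we have $R_m\mu\in C^\sm_k(U)$, and
$P_m\mu$ is a (smooth) measure chain in~$U$, which is a finite chain if
$\mu$ is.
\end{lemma}

\begin{proof}
Let $K\subset S_k$ be a compact set of simplices in~$U$ that carries~$\mu$.
These simplices lie in a compact subset of~$U$. Choose $\varepsilon>0$ such that
the closed $\varepsilon$-neighbourhood of this subset is contained in~$U$. For
large~$m$, Lemma~\ref{roundlem}(3) gives
$\norm{R_m\sigma-\sigma}_\infty\le\varepsilon$ on~$K$. Then $R_m\mu$ is carried
by the finite set~$R_m(K)$ of smooth simplices in~$U$. Moreover,
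\[ L=\bigl\{(\sigma,\tau)\in K\times R_m(K)\bigm|
            \norm{\sigma-\tau}_\infty\le\varepsilon\bigr\} \]
is closed in $K\times R_m(K)$, hence compact. So $\Phi_i(L)$ is compact, and by
the choice of~$\varepsilon$ it consists of simplices in~$U$. It
contains~$h_i(K)$ and therefore carries~$(h_i)_*\mu$. Finally, push-forwards of
finite chains are finite chains.
\end{proof}

\section{Proving the isometry}\label{proofsec}

We first consider open subsets of Euclidean space and then pass to
CW-complexes. All our inclusions of chain complexes are natural and preserve
norms, so the induced maps in homology are natural and do not increase
seminorms.

\subsection{First step -- open subsets of Euclidean space}

\begin{proposition}\label{openprop}
Let $U\subset\R^N$ be open and let $E_*$ be one of the complexes $C_*(U)$,
$\mC_*(U)$, $\mC^\sm_*(U)$. Then the inclusion $C^\sm_*(U)\to E_*$ induces an
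isometric isomorphism in homology. Consequently, so does
$i_U\colon C_*(U)\to\mC_*(U)$.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} Let $\mu\in E_k$ be a cycle. For large~$m$ we have
$R_m\mu\in C^\sm_k(U)$ and $P_m\mu\in E_{k+1}$ by Lemma~\ref{carrylem}.
By~\eqref{homotopy}, $R_m\mu=\mu+\partial P_m\mu$ is a cycle homologous
to~$\mu$.

\emph{Injectivity.} Let $z\in C^\sm_k(U)$ with $z=\partial\mu$ for some
$\mu\in E_{k+1}$. Applying $\partial$ to~\eqref{homotopy} gives
\[ z=\partial(R_m\mu-P_mz). \]
For large~$m$, both $R_m\mu$ and $P_mz$ lie in~$C^\sm_{k+1}(U)$ by
Lemma~\ref{carrylem}.

\emph{Isometry.} Let $\alpha\in H_k(C^\sm_*(U))$, and let $\mu\in E_k$ be any
cycle representing its image. For large~$m$, the cycle $R_m\mu$
represents~$\alpha$ by the two previous paragraphs. Hence
$\norm\alpha\le\norm{R_m\mu}\le\norm\mu$, and we take the infimum over~$\mu$.

The last assertion follows by comparing the cases $E_*=C_*(U)$ and
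$E_*=\mC_*(U)$.
\end{proof}

\subsection{Second step -- CW-complexes}

We use two textbook facts. Every compact subset of a CW-complex lies in a finite
subcomplex~\cite[Proposition~A.1]{hatcher}, and every finite CW-complex is
homeomorphic to a retract of an open subset of
some~$\R^N$~\cite[Corollary~A.10]{hatcher}.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $A$ be a finite CW-complex. Choose an open set $U\subset\R^N$ and maps
$e\colon A\to U$ and $r\colon U\to A$ with $r\circ e=\id$. By naturality and
Proposition~\ref{openprop}, the map
\begin{equation}\label{inverse}
  r_*\circ H_*(i_U)^{-1}\circ e_*\colon\mH_*(A)\longrightarrow H_*(A)
\end{equation}
is a two-sided inverse of~$H_*(i_A)$ that does not increase seminorms. So the
theorem holds for~$A$.

Now let $X$ be any CW-complex. Each measure chain in~$X$ is a measure chain in a
compact subset, hence in a finite subcomplex. If a singular cycle~$z$ is the
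boundary of a measure chain, then both lie in a finite subcomplex~$A$, and so
$z$ bounds in~$C_*(A)$. Thus $H_*(i_X)$ is injective. If $\mu$ is a measure
cycle, lying in a finite subcomplex~$A$, then its class comes from a class
in~$H_*(A)$ of seminorm at most~$\norm\mu$. Hence $[\mu]\in\mH_*(X)$ has a
preimage in~$H_*(X)$ of seminorm at most~$\norm\mu$. This preimage is unique, so
taking the infimum over all representatives~$\mu$ of the class finishes the
proof.
\end{proof}

\section{The smooth case}\label{smoothsec}

Proposition~\ref{openprop} already covers smooth chains, so we only need a
smooth retraction.

\begin{proof}[Proof of Theorem~\ref{smooththm}]
By the Whitney embedding theorem and the tubular neighbourhood
theorem~\cite[Theorems~6.15 and~6.24, Proposition~6.25]{lee}, there are an open
set $U\subset\R^N$ and smooth maps $e\colon M\to U$ and $r\colon U\to M$ with
$r\circ e=\id$. By Proposition~\ref{openprop}, $H_*(j_U)$ and $H_*(i^\sm_U)$ are
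isometric isomorphisms. As in~\eqref{inverse}, the maps
\[ r_*\circ H_*(j_U)^{-1}\circ e_*\qquad\text{and}\qquad
   r_*\circ H_*(i^\sm_U)^{-1}\circ e_* \]
are inverses of $H_*(j_M)$ and~$H_*(i^\sm_M)$ that do not increase seminorms.
\end{proof}

\begin{remark}\label{homotopyrem}
For a homotopy $G\colon X\times[0,1]\to Y$, the maps
$\sigma\mapsto G\circ(\sigma\times\id)\circ\pi_i$ are continuous. Using them in
place of the~$h_i$, the computation in Lemma~\ref{prismlem} gives the well-known
homotopy invariance of measure homology, also for pairs and for smooth
homotopies. So Theorem~\ref{smooththm} extends to manifolds with boundary: by a
collar, the inclusion of the interior is a smooth homotopy equivalence, and
hence induces isometric isomorphisms in all the theories involved.
\end{remark}

\section{An application}\label{appsec}

For a pair $(X,W)$, relative measure homology $\mH_*(X,W)$ is the homology of
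$\mC_*(X)/\mC_*(W)$. As in singular homology, the seminorm of a class is the
infimum of~$\norm\mu$ over all chains~$\mu$ in~$X$ that represent it. Frigerio
and Pagliantini~\cite{fp} proved the following statement when $X$ is countable,
$X$ and~$W$ are connected, and $\pi_j(W)\to\pi_j(X)$ is injective for~$j=1$ and
bijective for~$j\ge2$. They conjectured that these hypotheses can be dropped.

\begin{corollary}
For every CW-pair $(X,W)$, the natural map $H_*(X,W)\to\mH_*(X,W)$ is an
isometric isomorphism.
\end{corollary}

\begin{proof}
The map does not increase seminorms, and it is bijective by
Theorem~\ref{mainthm} and the five lemma. Let $\mu\in\mC_k(X)$ with
$\partial\mu\in\mC_{k-1}(W)$. It suffices to find a finite relative cycle of
norm at most~$\norm\mu$ in the class of~$\mu$. The chain~$\mu$ lies in a finite
subcomplex~$A$. Then $\partial\mu$ lies in~$A\cap W$, because a measure carried
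by each of two compact sets is carried by their intersection. So we may assume
that $X$ is finite, and that $X\subset U\subset\R^N$ with $U$ open and with a
retraction $r\colon U\to X$.

There is a retraction $\rho=(\rho_1,\rho_2)$ of $X\times[0,1]$ onto
$X\times\{0\}\cup W\times[0,1]$ \cite[Proposition~0.16]{hatcher}. The map
$g=\rho_1(\,\cdot\,,1)$ is homotopic to~$\id_X$ relative to~$W$, and it sends
the open neighbourhood $O=\{x\in X\mid\rho_2(x,1)>0\}$ of~$W$ into~$W$. Thus
$V=r^{-1}(O)$ is open in~$\R^N$, contains~$W$, and $g\circ r$ maps $(U,V)$
to~$(X,W)$.

Apply Lemma~\ref{carrylem} to $\mu$ in~$U$ and to $\partial\mu$ in~$V$. For
large~$m$, both $\partial R_m\mu=R_m\partial\mu$ and $P_m\partial\mu$ are chains
in~$V$. By~\eqref{homotopy}, $R_m\mu$ is then a finite relative cycle
representing $[\mu]\in\mH_k(U,V)$. Hence $(g\circ r)_*R_m\mu$ is a finite
relative cycle of norm at most~$\norm\mu$. It represents~$g_*[\mu]$, which
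equals $[\mu]\in\mH_k(X,W)$ by Remark~\ref{homotopyrem}.
\end{proof}

In particular, measure chains compute the simplicial volume of every oriented
compact triangulable manifold, with no condition on its boundary.

\end{document}
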